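\documentclass[12pt, reqno]{amsart}

\usepackage{amssymb, amsmath, amsthm}
\usepackage{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\del}{\partial}
\newcommand{\wh}[1]{\widehat{#1}}
\newcommand{\wt}[1]{\widetilde{#1}}
\newcommand{\jb}[1]{\langle #1\rangle}

\begin{document}

\title[A short proof of LWP for quadratic derivative NLW in 2D]{A short proof of well-posedness for the quadratic derivative nonlinear wave equation in 2D}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the theorem of Grigoryan and Tanguay that the equation $\Box u=(\del u)^2$ in two space dimensions is locally well-posed in the Fourier-Lebesgue spaces $\wh H^r_s\times\wh H^r_{s-1}$ for $1<r\leq 2$, $s>1+\frac{3}{2r}$. The bilinear estimate behind the theorem follows from H\"older's inequality and one integration in polar coordinates. No dyadic or Whitney decomposition and no restriction estimate is needed.
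\end{abstract}

\maketitle

\section{Introduction}

We study the nonlinear wave equation
\begin{equation}\label{eq}
 \Box u=Q(u,u)\quad\text{in }\R^{1+2},\qquad Q(u,v)=\sum_{\mu,\nu=0}^2 q^{\mu\nu}\,\del_\mu u\,\del_\nu v .
\end{equation}
Here $\Box=\del_t^2-\Delta$, $\del_0=\del_t$, and $(q^{\mu\nu})$ is any constant symmetric matrix, so no null condition is imposed. The data are
\begin{equation}\label{ic}
 (u,\del_t u)|_{t=0}=(f,g)\in \wh H^r_s\times \wh H^r_{s-1},
\end{equation}
where the Fourier-Lebesgue space $\wh H^r_s$ has the norm
\[
 \|f\|_{\wh H^r_s}=\|\jb{\xi}^s\wh f\|_{L^p},\qquad \frac1r+\frac1p=1,\qquad \jb{\xi}=1+|\xi| .
\]

In $n$ space dimensions, the symmetry $u\mapsto u(\lambda t,\lambda x)$ singles out the critical exponent $s=\frac nr$. On the Sobolev scale, $r=2$, local well-posedness (LWP) in low dimensions requires more regularity than this. For $n=3$ it holds when $s>2$ by Ponce and Sideris \cite{PS}, and this is optimal by Lindblad \cite{Li}. For $n=2$ the Strichartz estimates give $s>\frac74$; see \cite[Appendix A]{GT}.

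Taking $r<2$ brings one closer to scaling. Using computations of Foschi and Klainerman \cite{FK}, Gr\"unrock \cite{G2} proved LWP for $n=3$ and $s>1+\frac2r$, which approaches the critical exponent as $r\to1$. Grigoryan and Nahmod \cite{GN} obtained an almost critical result for null forms when $n=2$. For general $Q$ and $n=2$, the following theorem is due to Grigoryan and Tanguay \cite[Theorem 1.1]{GT}, and our purpose is to prove it simply.

The space $Z^r_{s,b}$ is defined in Section \ref{sec2}. A \emph{solution on $[0,T]$} is a function $u\in Z^r_{s,b}$ that satisfies \eqref{ic} and solves \eqref{eq} in the sense of distributions on $(0,T)\times\R^2$.

\begin{theorem}\label{main}
Let $1<r\leq2$, $s>1+\frac3{2r}$ and $\frac1r<b<1$. Then \eqref{eq}--\eqref{ic} is locally well-posed in the following sense.
\begin{itemize}
\item (existence) There is a continuous positive function $T(M)$ such that all data with $\|f\|_{\wh H^r_s}+\|g\|_{\wh H^r_{s-1}}\leq M$ have a solution $u\in Z^r_{s,b}$ on $[0,T(M)]$.
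\item (Lipschitz dependence) On this ball of data, the map $(f,g)\mapsto u\in Z^r_{s,b}$ is Lipschitz.
\item (uniqueness) For any $T>0$, two solutions on $[0,T]$ with the same data agree on $[0,T]$.
\item (higher regularity) If $u$ is a solution on $[0,T]$ and $(f,g)\in\wh H^r_m\times\wh H^r_{m-1}$ with $m>s$, then $u\in C([0,T],\wh H^r_m)\cap C^1([0,T],\wh H^r_{m-1})$. Schwartz data give $u\in C^\infty([0,T]\times\R^2)$.
\end{itemize}
\end{theorem}

The difficulty lies in a product estimate, \eqref{key} below. In \cite{GT} it is approached by dyadic decomposition in three frequencies and two modulations. The pieces are estimated using Selberg's volume bounds for thickened cones \cite{S2} and, when two high frequencies produce a low one, two angular Whitney decompositions. Later work such as \cite{Pe} quotes the resulting estimates, and we know of no other proof.

We apply H\"older's inequality once, to the whole convolution, and in the resulting integral we integrate first over circles. The observation is that the ratio of the output frequency to the larger input frequency, which the Sobolev weights provide, matches the Jacobian of this integration. All frequency interactions and both halves of the light cone are then covered by one computation.

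\begin{remark}
The H\"older step is standard; see \cite{KPV} for $r=2$, and \cite{G1, G2} and \cite[Lemma 3.1]{GT} for other $r$. Lemma \ref{circle} is a weighted relative of Selberg's bound for the intersection of two thickened circles \cite[Lemma 2.1]{S2}, and its proof is the usual splitting near a nondegenerate critical point. The passage from the product estimate to well-posedness follows the known scheme of \cite{S1, G1}. No result of these papers is used in the proofs below.
\end{remark}

Section \ref{sec2} sets up the spaces and states the product estimate. Section \ref{sec3} contains the lemma on circles, and Section \ref{sec4} deduces the product estimate from it. Appendix \ref{app} carries out the contraction argument in full.

\section{The solution space and the bilinear estimate}\label{sec2}

Fix $r,s,b$ as in Theorem \ref{main}, and put $\sigma=s-1$. Thus
\[
 \sigma r>\tfrac32,\qquad br>1 .
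\]
Implicit constants may depend on the exponents, on $Q$, and on the cutoff $\psi$ fixed in the appendix. With $\wt u$ denoting the space-time Fourier transform, the spaces $X^r_{m,\beta}$ and $Z^r_{m,b}$ are defined by the norms
\[
 \|u\|_{X^r_{m,\beta}}=\big\|\jb{\xi}^m\jb{|\tau|-|\xi|}^\beta\,\wt u\big\|_{L^p_{\tau,\xi}},\qquad
 \|u\|_{Z^r_{m,b}}=\|u\|_{X^r_{m,b}}+\|\del_tu\|_{X^r_{m-1,b}} .
\]
Since $\jb{\xi}+|\tau|=\jb{|\tau|+|\xi|}$, we have
\begin{equation}\label{Znorm}
 \|u\|_{Z^r_{m,b}}\sim\big\|\jb{\xi}^{m-1}\jb{|\tau|+|\xi|}\jb{|\tau|-|\xi|}^b\,\wt u\big\|_{L^p_{\tau,\xi}} .
\end{equation}

We record two embeddings. Because $br>1$,
\begin{equation}\label{mod}
 \int_\R\jb{|\tau|-\rho}^{-br}\,d\tau\lesssim1\qquad\text{uniformly in }\rho\geq0 .
\end{equation}
H\"older's inequality in $\tau$ and dominated convergence therefore give $X^r_{m,b}\subset C_b(\R,\wh H^r_m)$, where $C_b$ means bounded and continuous. Hence
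\begin{equation}\label{embed}
 Z^r_{m,b}\subset C_b(\R,\wh H^r_m)\cap C^1_b(\R,\wh H^r_{m-1}).
\end{equation}
Next, let $\frac1q=\frac12-\frac1p$. Then $q\geq2r$, so $\sigma q>2$ and $bq>1$, and H\"older's inequality gives $X^r_{\sigma,b}\subset L^2(\R^{1+2})\cap C_b(\R,L^2)$. Products are thus ordinary pointwise products, with
\begin{equation}\label{L1}
 uv\in L^1(\R^{1+2})\cap C_b(\R,L^1),\qquad \wt{uv}=(2\pi)^{-3}\,\wt u*\wt v\qquad\text{for }u,v\in X^r_{\sigma,b}.
\end{equation}

The theorem rests on the following estimate. The case $\kappa=\sigma$ is the key estimate of \cite{GT}, and $\kappa>\sigma$ is needed only for higher regularity.

\begin{prop}\label{bilinear}
For every $\kappa\geq\sigma$ and $u,v\in X^r_{\kappa,b}$,
\begin{equation}\label{key}
 \|uv\|_{X^r_{\kappa,0}}\lesssim\|u\|_{X^r_{\sigma,b}}\|v\|_{X^r_{\kappa,b}}+\|u\|_{X^r_{\kappa,b}}\|v\|_{X^r_{\sigma,b}} .
\end{equation}
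\end{prop}

Applied to $\del_\mu u$ and $\del_\nu v$, it yields, for all $m\geq s$,
\begin{equation}\label{Qest}
 \|Q(u,v)\|_{X^r_{m-1,0}}\lesssim\|u\|_{Z^r_{s,b}}\|v\|_{Z^r_{m,b}}+\|u\|_{Z^r_{m,b}}\|v\|_{Z^r_{s,b}} .
\end{equation}
Appendix \ref{app} derives Theorem \ref{main} from \eqref{Qest}.

\section{An integral estimate on circles}\label{sec3}

\begin{lemma}\label{circle}
Let $\xi\in\R^2$, $\rho>0$, and $R(\theta)=|\xi-\rho(\cos\theta,\sin\theta)|$. For every continuous function $h\geq0$ on $\R$,
\[
 \int_{\{|\theta|<\pi\,:\,R(\theta)\geq\rho\}}\frac{\jb{\xi}}{\jb{R(\theta)}}\,h(R(\theta))\,d\theta\lesssim\rho^{-\frac12}\big(\|h\|_{L^\infty}+\|h\|_{L^1}\big),
\]
with an absolute constant.
\end{lemma}

\begin{proof}
By rotation we may take $\xi=(|\xi|,0)$, and by reflection we need only consider $0<\theta<\pi$. Differentiating $R^2=|\xi|^2+\rho^2-2\rho|\xi|\cos\theta$ gives
\[
 R'=\frac{|\xi|}{R}\,\rho\sin\theta\geq0 .
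\]
On the domain of integration $|\xi|\leq R+\rho\leq2R$, so $\jb{\xi}/\jb{R}\leq2$. The angles with $\sin\theta\leq\rho^{-1/2}$ have measure at most $\pi\rho^{-1/2}$, so they contribute at most $2\pi\rho^{-1/2}\|h\|_{L^\infty}$. For the other angles,
\[
 \frac{\jb{\xi}}{\jb{R}}\leq\frac1{1+\rho}+\frac{|\xi|}{R}=\frac1{1+\rho}+\frac{R'}{\rho\sin\theta}\leq\rho^{-\frac12}(1+R'),
\]
and $\int_0^\pi h(R)(1+R')\,d\theta\leq\pi\|h\|_{L^\infty}+\|h\|_{L^1}$.
\end{proof}

\section{Proof of the bilinear estimate}\label{sec4}

\begin{proof}[Proof of Proposition \ref{bilinear}]
Split the convolution $\wt u*\wt v$ according to which factor has the larger spatial frequency. The two parts are exchanged by swapping $u$ and $v$. So it suffices to show that $\|I\|_{L^p}\lesssim\|u\|_{X^r_{\sigma,b}}\|v\|_{X^r_{\kappa,b}}$, where
\[
 I(\tau,\xi)=\jb{\xi}^\kappa\iint_{|\eta|\leq|\xi-\eta|}|\wt u(\lambda,\eta)|\,|\wt v(\tau-\lambda,\xi-\eta)|\,d\lambda\,d\eta .
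\]
Set $U=\jb{\xi}^\sigma\jb{|\tau|-|\xi|}^b|\wt u|$ and $V=\jb{\xi}^\kappa\jb{|\tau|-|\xi|}^b|\wt v|$. By H\"older's inequality, $I\leq K^{1/r}\,(U^p*V^p)^{1/p}$, with
\[
 K(\tau,\xi)=\iint_{|\eta|\leq|\xi-\eta|}\left(\frac{\jb{\xi}}{\jb{\xi-\eta}}\right)^{\kappa r}\frac{d\lambda\,d\eta}{\jb{\eta}^{\sigma r}\jb{|\lambda|-|\eta|}^{br}\jb{|\tau-\lambda|-|\xi-\eta|}^{br}} .
\]
Hence $\|I\|_{L^p}\leq(\sup K)^{1/r}\|U\|_{L^p}\|V\|_{L^p}$, and it remains to bound $K$.

The ratio $\jb{\xi}/\jb{\xi-\eta}$ is at most $2$ on the domain of integration, and $\kappa r>1$. At the cost of a constant we may therefore replace the exponent $\kappa r$ by $1$. Write $\eta=\rho(\cos\theta,\sin\theta)$ and integrate first in $\theta$, with $\lambda$ and $\rho$ fixed. Lemma \ref{circle} applies with $h(R)=\jb{|\tau-\lambda|-R}^{-br}$, whose $L^\infty$ and $L^1$ norms do not depend on $\tau$ or $\lambda$. Using \eqref{mod} for the integral in $\lambda$, we get
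\[
 K(\tau,\xi)\lesssim\int_0^\infty\!\!\int_\R\frac{\rho^{-\frac12}}{\jb{\rho}^{\sigma r}\jb{|\lambda|-\rho}^{br}}\,d\lambda\,\rho\,d\rho
 \lesssim\int_0^\infty\frac{\rho^{\frac12}}{\jb{\rho}^{\sigma r}}\,d\rho .
\]
The last integral is finite because $\sigma r>\frac32$.
\end{proof}

\begin{remark}
It is essential to keep the ratio $\jb{\xi}/\jb{\xi-\eta}$. For large $N$, let $\wt u$ and $\wt v$ be the indicator functions of $A$ and $-A$, where
\[
 A=\{(\tau,\xi):N\leq|\xi|\leq2N,\ |\tau-|\xi||\leq1\}.
\]
Then $\wt u*\wt v\gtrsim N^2$ on the ball of radius $\frac14$ about the origin, while $\|\wt u\|_{L^p}\|\wt v\|_{L^p}\sim N^{4/p}$. So the unweighted bound $\|\wt{uv}\|_{L^p}\lesssim N^{3/(2r)}\|\wt u\|_{L^p}\|\wt v\|_{L^p}$ fails for $1<r<\frac54$. This bound is a case of the estimate stated in the remark after Proposition 3.1 in the arXiv version of \cite{GT}, and used there for high-high interactions. The proof above does not need it, and it establishes \eqref{key} for all $1<r\leq2$.
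\end{remark}

\appendix

\section{The contraction argument}\label{app}

Fix $\psi\in C_c^\infty((-2,2))$ with $\psi=1$ on $[-1,1]$, and let $\psi_T(t)=\psi(t/T)$. Since \eqref{Qest} places the nonlinearity in a space with modulation exponent $0$, the only linear estimate we need is an energy inequality for an ordinary differential equation. In the next lemma, hats denote Fourier transforms in $t$.

\begin{lemma}\label{ode}
Let $k\geq0$, $F\in L^1(\R)\cap C_b(\R)$, and $y''+k^2y=F$. Then, uniformly in $k$,
\begin{equation}\label{ode1}
 \big\|\jb{|\tau|+k}\jb{|\tau|-k}\,\wh{\psi y}\big\|_{L^p}\lesssim E:=\jb{k}|y(0)|+|y'(0)|+\|\wh F\|_{L^p}.
\end{equation}
If $y(0)=y'(0)=0$, then also, uniformly in $0<T\leq1$,
\begin{equation}\label{ode2}
 \big\|\jb{|\tau|+k}\jb{|\tau|-k}^b\,\wh{\psi_Ty}\big\|_{L^p}\lesssim T^{1-b}\|\wh F\|_{L^p}.
\end{equation}
\end{lemma}

\begin{proof}
We have
\[
 (y'\pm iky)(t)=e^{\pm ikt}\Big((y'\pm iky)(0)+\int_0^te^{\mp ikt'}F(t')\,dt'\Big).
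\]
For $|t|\leq2$, the indicator function of the interval between $0$ and $t$ has Fourier transform $O(\jb{\tau}^{-1})$, which lies in $L^r$ because $r>1$. By Plancherel's theorem and H\"older's inequality, the integral is $O(\|\wh F\|_{L^p})$. Thus $|y'|+k|y|\lesssim E$ on $[-2,2]$, and integrating $y'$ gives $|y|\lesssim E$ there too.

Let $w=\psi y$. Since $\jb{|\tau|+k}\jb{|\tau|-k}\leq2\jb{k}+2|\tau|+|\tau^2-k^2|$, it suffices for \eqref{ode1} to bound in $L^p$ the Fourier transforms of
\[
 \jb{k}w,\qquad w',\qquad w''+k^2w=\psi F+2\psi'y'+\psi''y .
\]
Young's inequality gives $\|\wh{\psi F}\|_{L^p}\lesssim\|\wh F\|_{L^p}$. Every other term is $O(E)$ and supported in $[-2,2]$, so the Hausdorff-Young inequality completes the proof of \eqref{ode1}.

For \eqref{ode2}, apply \eqref{ode1} to $y(Tt)$, which solves the equation with $Tk$ and $T^2F(Tt)$ in place of $k$ and $F$. After rescaling $\tau$, this reads
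\[
 \big\|\jb{T(|\tau|+k)}\jb{T(|\tau|-k)}\,\wh{\psi_Ty}\big\|_{L^p}\lesssim T^2\|\wh F\|_{L^p}.
\]
Now use $\jb{Tx}\geq T\jb{x}$ on the first weight and $\jb{Tx}\geq T^b\jb{x}^b$ on the second.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Write $\|u\|_m=\|u\|_{Z^r_{m,b}}$, and for data $d=(f,g)$ write $|d|_m=\|f\|_{\wh H^r_m}+\|g\|_{\wh H^r_{m-1}}$. With $D=\sqrt{-\Delta}$ and $0<T\leq1$, define
\begin{align*}
 Ld&=\psi(t)\big(\cos(tD)f+D^{-1}\sin(tD)g\big),\\
 B_T(u,v)&=\psi_T(t)\int_0^tD^{-1}\sin((t-t')D)\,Q(u,v)(t')\,dt' .
\end{align*}
Take the Fourier transform in $x$ and apply Lemma \ref{ode} with $k=|\xi|$, as \eqref{L1} permits. Then multiply by $\jb{\xi}^{m-1}$ and take the $L^p_\xi$ norm. By \eqref{Znorm} and \eqref{Qest}, for each $m\geq s$ there is a constant $C_m$ with
\begin{equation}\label{LB}
 \|Ld\|_m\leq C_m|d|_m,\qquad \|B_T(u,v)\|_m\leq C_mT^{1-b}\big(\|u\|_s\|v\|_m+\|u\|_m\|v\|_s\big).
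\end{equation}
Put $C=C_s$.

\smallskip
\noindent$\bullet$\quad\textbf{Existence and Lipschitz dependence.}
Let $|d|_s\leq M$ and
\[
 0<T\leq T(M):=(1+16C^2M)^{-\frac1{1-b}} .
\]
Set $\Phi u=Ld+B_T(u,u)$. On the ball $\|u\|_s\leq2CM$, estimate \eqref{LB} gives
\[
 \|\Phi u-\Phi v\|_s=\|B_T(u+v,u-v)\|_s\leq8C^2MT^{1-b}\|u-v\|_s\leq\tfrac12\|u-v\|_s .
\]
Since $\|\Phi0\|_s\leq CM$, the map $\Phi$ is a contraction of this ball into itself. Its fixed point is a solution on $[0,T]$, where both cutoffs equal $1$. The fixed points $u_1,u_2$ for data $d_1,d_2$ satisfy $\|u_1-u_2\|_s\leq C|d_1-d_2|_s+\frac12\|u_1-u_2\|_s$, which is the Lipschitz bound.

\smallskip
\noindent$\bullet$\quad\textbf{Uniqueness.}
Let $u,v$ be solutions on $[0,T]$ with the same data, where $T>0$ is now arbitrary. Choose $\delta\leq1$ with $T/\delta$ an integer and $2C\delta^{1-b}\|u+v\|_s\leq\frac12$. The operator $Pw=B_\delta(u+v,w)$ has norm at most $\frac12$ on $Z^r_{s,b}$, and $Pw$ on $[0,\delta]$ depends only on $w$ on $[0,\delta]$. By Duhamel's formula, $u-v=P(u-v)$ on $[0,\delta]$. Hence $u-v=P^n(u-v)$ there for every $n$. Letting $n\to\infty$ and using \eqref{embed}, we find $u=v$ on $[0,\delta]$. Time translations preserve the norms, so the same $\delta$ works on $[\delta,2\delta]$, and so on up to $T$.

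\smallskip
\noindent$\bullet$\quad\textbf{Higher regularity.}
Let $u$ be a solution on $[0,T]$ with $|d|_m<\infty$. By \eqref{embed}, $M=\sup_t|(u(t),\del_tu(t))|_s$ is finite. Choose $\delta\leq T(M)$ with $T/\delta$ an integer and $4CC_mM\delta^{1-b}\leq\frac12$. The iterates $u_0=0$, $u_{n+1}=Ld+B_\delta(u_n,u_n)$ satisfy $\|u_n\|_s\leq2CM$ and converge in $Z^r_{s,b}$. By uniqueness, their limit equals $u$ on $[0,\delta]$. By \eqref{LB},
\[
 \|u_{n+1}\|_m\leq C_m|d|_m+\tfrac12\|u_n\|_m ,
\]
so the iterates are bounded in $Z^r_{m,b}$, and by Fatou's lemma the limit belongs to $Z^r_{m,b}$. Now \eqref{embed} gives the claimed regularity on $[0,\delta]$. We restart at time $\delta$ with the same $M$ and $\delta$, and reach $T$ in finitely many steps.

For Schwartz data this applies to every $m$. Since $\wh H^r_m\subset C^j_b(\R^2)$ for $m>j+\frac2r$, all spatial derivatives of $u$ and $\del_tu$ are continuous on $[0,T]\times\R^2$. The equation $\del_t^2u=\Delta u+Q(u,u)$ then gives the remaining derivatives by induction.
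\end{proof}

\end{document}
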